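\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[On representation varieties of torus knot groups]{On representation varieties of torus knot groups and generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

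\begin{abstract}
We determine the irreducible components of the $GL_d$ and $SL_d$ representation varieties of all torus knot groups, for every $d$. For $GL_d$ the classification holds for every graph of infinite cyclic groups with trivial modular homomorphism. It shows that every representation of such a group is a limit of semisimple ones. We also classify the components for all non-unimodular generalized Baumslag--Solitar groups, where each admissible Jordan type gives its own component. We close with an example from the one class of these groups that is not covered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
We work over an algebraically closed field $\kk$. The $d$-dimensional representations of a finitely generated group $\Gamma$ form an affine variety
\[
R_d=\Hom(\Gamma,GL_d),
\]
and one of the first questions about it is to list its irreducible components. For free groups $R_d$ is obviously irreducible. For $\ZZ^2$ it is irreducible by the theorem of Motzkin and Taussky \cite{MT}, who showed that commuting pairs of matrices are limits of diagonalizable commuting pairs.

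Two much studied one-relator families are the torus knot groups and the Baumslag--Solitar groups,
\[
\Gamma_{p,q}=\langle x,y\mid x^p=y^q\rangle,\qquad BS(m,n)=\langle x,g\mid gx^mg^{-1}=x^n\rangle .
\]
Here $p,q\geq2$ are coprime, and $\Gamma_{2,3}$ is the braid group $B_3$. The geometry of representations of $\Gamma_{p,q}$ has been worked out in ranks $2$, $3$ and $4$ in turn \cite{Mu,MP,GM}. Irreducible representations are understood in every rank, since the centre acts on them by scalars. On a reducible representation, however, the centre can act with Jordan blocks of any size. One must decide which families of such representations are components and which lie in the closure of other families. We solve this problem in all ranks.

Both families above are instances of one construction. A \emph{labeled graph} $Y$ is a finite connected graph with vertex set $Y_0$ and edge set $Y_1$, in which each edge $e$ runs from a vertex $s(e)$ to a vertex $t(e)$ and carries nonzero integers $m_e,n_e$. After choosing a spanning tree $T$, the associated \emph{generalized Baumslag--Solitar group} is
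\begin{equation}\label{eq:group}
\Gamma=\big\langle\, x_v\ (v\in Y_0),\ g_e\ (e\in Y_1)\ \big|\ g_ex_{s(e)}^{m_e}g_e^{-1}=x_{t(e)}^{n_e}\ (e\in Y_1),\ \ g_e=1\ (e\in T)\,\big\rangle .
\end{equation}
\emph{We assume throughout that all labels are nonzero in $\kk$.}

The \emph{modulus} of a closed walk is the product of the numbers $(m_e/n_e)^{\pm1}$ along it, with signs given by the direction of travel. We call $Y$ \emph{balanced} if every modulus is $1$, and \emph{non-unimodular} if some modulus differs from $\pm1$. Trees are balanced, so the balanced case contains all groups $\langle x_1,\dots,x_l\mid x_1^{p_1}=\dots=x_l^{p_l}\rangle$. It also contains $BS(m,m)$ and the product of a finitely generated free group with $\ZZ$.

\subsection{Main results and related literature}\label{sec:results}
Let $Y$ be balanced. Then there are nonzero integers $w_v$, with greatest common divisor $1$, such that
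\[
m_ew_{s(e)}=n_ew_{t(e)}=:w_e\qquad(e\in Y_1).
\]
Let $N>0$ be the least common multiple of all $w_v$ and $w_e$. The element $z=x_v^{N/w_v}$ is independent of $v$ and central. The assignment $x_v\mapsto w_v$, $g_e\mapsto0$ defines a homomorphism $w\colon\Gamma\to\ZZ$ with $w(z)=N$. The \emph{twist} of a representation $\rho$ by $c\in\kk^\times$ is
\[
c\otimes\rho\colon g\longmapsto c^{w(g)}\rho(g).
\]

The discrete data in our classification record eigenvalues in representations of $\ol\Gamma=\Gamma/\langle z\rangle$. Write $\mu_l=\{\zeta\in\kk^\times\mid\zeta^l=1\}$. A \emph{type} is a family $\beta$ of functions $\beta_v\colon\mu_{N/w_v}\to\ZZ_{\geq0}$ satisfying
\[
\sum_{\zeta^{m_e}=\xi}\beta_{s(e)}(\zeta)=\sum_{\zeta^{n_e}=\xi}\beta_{t(e)}(\zeta)=:\beta_e(\xi)\qquad(e\in Y_1,\ \xi\in\mu_{N/w_e}).
\]
Its \emph{size} $|\beta|=\sum_\zeta\beta_v(\zeta)$ is independent of $v$. Let $R_\beta\subseteq R_{|\beta|}$ consist of the representations of $\ol\Gamma$ in which each $x_v$ has the eigenvalue $\zeta$ with multiplicity $\beta_v(\zeta)$. Twisting by $\mu_N$ permutes the types, and we call its orbits \emph{twist classes}. Put
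\[
\chi(\beta,\gamma)=\sum_{v,\zeta}\beta_v(\zeta)\gamma_v(\zeta)-\sum_{e,\xi}\beta_e(\xi)\gamma_e(\xi).
\]
We call a nonzero type $\beta$ \emph{simple} if $\chi(\gamma,\delta)<0$ whenever $\beta=\gamma+\delta$ with $\gamma,\delta$ nonzero types. This is a finite numerical condition.

Given nonzero types $\beta_1,\dots,\beta_r$ whose sizes add up to $d$, let $Z(\beta_1,\dots,\beta_r)\subseteq R_d$ be the closure of the set of all conjugates of
\[
(c_1\otimes\rho_1)\oplus\dots\oplus(c_r\otimes\rho_r),\qquad c_i\in\kk^\times,\quad\rho_i\in R_{\beta_i}.
\]
It depends only on the multiset of twist classes of the $\beta_i$.

\begin{theorem}\label{thm:main}
Let $Y$ be balanced and $d\geq1$.
\begin{enumerate}
\item The irreducible components of $R_d$ are in bijection with the multisets $\{\beta_1,\dots,\beta_r\}$ of twist classes of simple types of total size $d$. The corresponding component is $Z(\beta_1,\dots,\beta_r)$, and it has dimension
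\[
d^2+\sum_{i=1}^r\big(1-\chi(\beta_i,\beta_i)\big).
\]
\item A general point of this component is a direct sum of $r$ irreducible representations on which $z$ acts by distinct scalars, and it is a smooth point of the representation scheme. In particular, semisimple representations are dense in $R_d$.
\item The images of these components are the distinct irreducible components of the character variety $R_d/\!/GL_d$. They have dimension $\sum_i(2-\chi(\beta_i,\beta_i))$.
\end{enumerate}
\end{theorem}

For torus knots the answer can be made explicit, and it extends to $SL_d$. A type of size $n$ is then a pair $(a;b)$ of tuples of nonnegative integers, indexed by $\ZZ/p$ and $\ZZ/q$, each with sum $n$. Twisting rotates $a$ and $b$ independently.

\begin{theorem}\label{thm:knots}
Let $\Gamma=\Gamma_{p,q}$ and let $\kk$ have characteristic zero.
\begin{enumerate}
\item A type $(a;b)$ of size $n$ is simple if and only if $n=1$ or $\max a+\max b\leq n$, with one exception: it is not simple if $n\geq4$ and all nonzero entries of $a$ and $b$ equal $n/2$. Moreover, $\chi((a;b),(a;b))=\sum a_i^2+\sum b_j^2-n^2$.
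\item Every irreducible component of $\Hom(\Gamma,SL_d)$ lies in a unique irreducible component $Z(\beta_1,\dots,\beta_r)$ of $R_d$, where it has codimension one. The number of them lying in this component is
\[
\gcd\big(|\beta_1|/s_1,\dots,|\beta_r|/s_r\big),
\]
where $s_i$ is the number of rotations in $\ZZ/p\times\ZZ/q$ that fix $\beta_i$.
\end{enumerate}
\end{theorem}

Before turning to these theorems we treat non-unimodular graphs, which behave in the opposite way: no stratum of fixed Jordan type lies in the closure of another (Proposition \ref{prop:nonuni}). The only graphs left are those whose moduli form the group $\{\pm1\}$. We do not classify the components for them, and Example \ref{ex:sign} shows that neither of our descriptions applies.

The closest earlier results are the following. Mu\~noz \cite{Mu} and Mu\~noz--Porti \cite{MP} describe the components of the $SL_2$ and $SL_3$ character varieties of torus knots. Gonz\'alez-Prieto and Mu\~noz \cite{GM} give a method for computing the motives of these varieties and carry it out for $SL_4$. Florentino and Lawton \cite{FL} count components of $SL_2$ character varieties of the groups $\langle x_1,\dots,x_l\mid x_1^{p_1}=\dots=x_l^{p_l}\rangle$ when the exponents are odd.

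The types of irreducible representations of $\ZZ/p*\ZZ/q$ were studied by Westbury \cite{We} for the modular group and by Adriaenssens and Le Bruyn \cite{AL} in general; see \cite{LB} for virtually free groups. Thus Proposition \ref{prop:simple} and Theorem \ref{thm:knots}(1) are versions of known criteria, which we prove in the form we need. What Theorem \ref{thm:main} adds is control of all reducible representations, in particular of those on which $z$ is not diagonalizable. For $\Gamma=\ZZ^2$ it specializes to the Motzkin--Taussky theorem for invertible matrices.

On the non-unimodular side, Benyash-Krivets and Govorushko \cite{BG} found the components for $BS(m,n)$ with coprime exponents. The case $BS(1,q)$ is also familiar from tame Langlands parameters \cite{DHKM}. The contribution of Proposition \ref{prop:nonuni} is the extension to arbitrary graphs and labels.

Our proofs borrow three techniques. We compare strata by placing them in one vector bundle, as Bobi\'nski \cite[Lemma 3.5]{Bo} and Kinser--Lara \cite[\S3.3]{KL} do for varieties of modules. We deform a matrix without changing the dimension of its centralizer, as in the theory of sheets \cite{BK}. Finally, the count of subrepresentations in Lemma \ref{lem:sub} follows Schofield \cite{Sc}.

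\section{Background}

\subsection{Jordan types}
For $X\in GL_d$, let $\nu_i(X,\lambda)$ be the number of Jordan blocks of $X$ with eigenvalue $\lambda$ and size at least $i$. The centralizer of $X$ has dimension
\begin{equation}\label{eq:centralizer}
\kappa(X)=\sum_{\lambda,i}\nu_i(X,\lambda)^2 .
\end{equation}
Let $m$ be an integer that is nonzero in $\kk$. The $m$th power of an invertible Jordan block is similar to a single block, so
\begin{equation}\label{eq:power}
\nu_i(X^m,\xi)=\sum_{\lambda^m=\xi}\nu_i(X,\lambda).
\end{equation}
For a conjugacy class $C$, we write $\kappa(C)$ and $C^m$ with the evident meanings.

\subsection{Representation varieties}
Varieties carry their reduced structure unless we speak of the representation scheme. It is convenient to drop the relations coming from the tree. For $X=(X_v)\in GL_d^{Y_0}$, define the vector space
\[
H(X)=\big\{(G_e)\in\Mat_d(\kk)^{Y_1}\ \big|\ G_eX_{s(e)}^{m_e}=X_{t(e)}^{n_e}G_e\text{ for all }e\big\}.
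\]
Let $H(X)^\circ$ be the open subset where all $G_e$ are invertible, and put
\[
W_d=\{(X,G)\mid G\in H(X)^\circ\}.
\]
Then $R_d\subseteq W_d$ is defined by $G_e=1$ for $e\in T$.

The group $GL_d^{Y_0}$ acts on $W_d$ by $X_v\mapsto A_vX_vA_v^{-1}$ and $G_e\mapsto A_{t(e)}G_eA_{s(e)}^{-1}$. Fix a vertex $v_0$. Working outward along $T$, we see that each point of $W_d$ is moved into $R_d$ by a unique group element with $A_{v_0}=1$. This gives an isomorphism
\begin{equation}\label{eq:product}
W_d\simeq GL_d^{|Y_0|-1}\times R_d .
\end{equation}
The resulting projection $\pi\colon W_d\to R_d$ fixes $R_d$ pointwise and preserves the conjugacy class of each $X_v$.

We use the following standard facts; see \cite{Ar,LM}. The closed orbits in $R_d$ are those of the semisimple representations, and the quotient map to $R_d/\!/GL_d$ identifies two representations exactly when they have the same composition factors. The tangent space of the representation scheme at $\rho$ is the space of cocycles $Z^1(\Gamma,\operatorname{Ad}\rho)$, which has dimension
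\begin{equation}\label{eq:tangent}
d^2-\dim\End_\Gamma(\rho)+\dim\Ext^1_\Gamma(\rho,\rho).
\end{equation}

\subsection{Algebraic geometry}
The next lemma is the vector bundle argument of \cite{Bo,KL}, adapted to our varieties.

\begin{lemma}\label{lem:bundle}
Let $B$ be an irreducible variety and $b\mapsto X(b)$ a morphism $B\to GL_d^{Y_0}$ such that $\dim H(X(b))$ has a constant value $h$. Suppose that
\[
W_B=\{(b,G)\mid G\in H(X(b))^\circ\}
\]
is nonempty. Then $W_B$ is irreducible of dimension $\dim B+h$, and the part of $W_B$ over any nonempty open subset of $B$ is dense.
\end{lemma}

\begin{proof}
The spaces $H(X(b))$ are the kernels of a map of trivial vector bundles that has constant rank. They therefore form a vector bundle on $B$. Its total space is irreducible. Both $W_B$ and the preimage of a nonempty open subset of $B$ are nonempty open subsets of it.
\end{proof}

Call a tuple $\bC=(C_v)_{v\in Y_0}$ of conjugacy classes of $GL_d$ \emph{admissible} if $C_{s(e)}^{m_e}=C_{t(e)}^{n_e}=:C_e$ for every edge. The locally closed sets
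\[
R_\bC=\{\rho\in R_d\mid\rho(x_v)\in C_v\text{ for all }v\},
\]
with $\bC$ admissible, partition $R_d$.

\begin{lemma}\label{lem:strata}
For admissible $\bC$, the variety $R_\bC$ is nonempty and irreducible, and
\[
\dim R_\bC=d^2+\sum_e\kappa(C_e)-\sum_v\kappa(C_v).
\]
\end{lemma}

\begin{proof}
Take $B=\prod_vC_v$, which has dimension $\sum_v(d^2-\kappa(C_v))$. For $X\in B$, admissibility shows that $H(X)^\circ$ is nonempty and that $\dim H(X)=\sum_e\kappa(C_e)$. Since $W_B=\pi^{-1}(R_\bC)$, the claim follows from Lemma \ref{lem:bundle} and \eqref{eq:product}.
\end{proof}

\subsection{Non-unimodular graphs}
For these graphs the partition above already gives the components.

\begin{proposition}\label{prop:nonuni}
Let $Y$ be non-unimodular. For each $d$ there are finitely many admissible tuples, and $\bC\mapsto\ol{R_\bC}$ is a bijection from them to the irreducible components of $R_d$.
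\end{proposition}

\begin{proof}
Following a closed walk of modulus different from $\pm1$, we find a vertex $v$ and nonzero integers $a,b$ with $|a|\neq|b|$ such that $x_v^a$ and $x_v^b$ are conjugate. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\rho(x_v)$. There is a permutation $\sigma$ with $\lambda_i^a=\lambda_{\sigma(i)}^b$ for all $i$. If $i$ lies in a cycle of length $l\leq d$, then $\lambda_i^{a^l-b^l}=1$. So the eigenvalues lie in a finite set independent of $\rho$. The same holds at every vertex, since each vertex generator has a nontrivial power equal to a power of $x_v$. This proves finiteness.

It remains to exclude containments between the closures. We claim that
\[
f(\rho)=\sum_e\kappa\big(\rho(x_{s(e)})^{m_e}\big)-\sum_v\kappa\big(\rho(x_v)\big)
\]
is upper semicontinuous on $R_d$. If $m$ is nonzero in $\kk$, the polynomials $u-1$ and $1+u+\dots+u^{|m|-1}$ are coprime. Hence
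\begin{equation}\label{eq:difference}
\kappa(X^m)-\kappa(X)=\dim\ker\big(1+\operatorname{Ad}X+\dots+(\operatorname{Ad}X)^{|m|-1}\big),
\end{equation}
which is upper semicontinuous in $X$.

Since $Y$ is not a tree, there is an edge $e_0\notin T$. Assign $e_0$ to the vertex $s(e_0)$. To every other vertex, assign the first edge of its path in $T$ to $s(e_0)$. Each vertex is now matched with an incident edge, and no edge is used twice. Thus $f$ is a sum of functions of the form \eqref{eq:difference} and of the centralizer dimensions at the unmatched edges. This proves the claim.

If $R_\bC\subseteq\ol{R_\bD}$, the claim and Lemma \ref{lem:strata} give $\dim R_\bC\geq\dim R_\bD$. But $\ol{R_\bD}\setminus R_\bD$ has smaller dimension than $R_\bD$. Hence $\bC=\bD$.
\end{proof}

\section{Stratifying by types}

In this section and the next, $Y$ is balanced and we use the notation of \S\ref{sec:results}. If a prime divides no label, then all $w_v$ have the same valuation at that prime, and this valuation is zero. Consequently $N$ is nonzero in $\kk$.

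\subsection{Representations of $\ol\Gamma$}
In a representation of $\ol\Gamma$ each $x_v$ has order dividing $N$, so it acts diagonalizably. Thus $\Hom(\ol\Gamma,GL_d)$ is the disjoint union of the finitely many closed sets $R_\beta$ with $|\beta|=d$. Each is one of the strata $R_\bC$. By Lemma \ref{lem:strata}, it is nonempty and irreducible, and
\begin{equation}\label{eq:dimtype}
\dim R_\beta=|\beta|^2-\chi(\beta,\beta).
\end{equation}

\begin{lemma}\label{lem:euler}
For $\rho\in R_\beta$ and $\rho'\in R_\gamma$ we have
\[
\dim\Hom_{\ol\Gamma}(\rho,\rho')-\dim\Ext^1_{\ol\Gamma}(\rho,\rho')=\chi(\beta,\gamma).
\]
\end{lemma}

\begin{proof}
Write $\rho=(X,G)$ and $\rho'=(X',G')$. Consider the linear map
\[
\partial\colon\bigoplus_v\{A_v\mid A_vX_v=X'_vA_v\}\longrightarrow\bigoplus_e\{B_e\mid B_eX_{s(e)}^{m_e}=(X'_{t(e)})^{n_e}B_e\}
\]
given by $(\partial A)_e=A_{t(e)}G_e-G'_eA_{s(e)}$. The dimension of its source minus that of its target is $\chi(\beta,\gamma)$. For an element of the kernel, the edges of $T$ force all $A_v$ to agree, so the kernel is $\Hom_{\ol\Gamma}(\rho,\rho')$.

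An extension of $\rho$ by $\rho'$ has, for each $v$, a linear splitting compatible with $x_v$. Using the splittings at $s(e)$ and $t(e)$, the action of $g_e$ is block triangular, and its off-diagonal block $B_e$ lies in the target of $\partial$. Every tuple $(B_e)$ arises in this way, as one sees by applying $\pi$ to the block triangular matrices. Changing the splittings changes $(B_e)$ by an arbitrary element of the image of $\partial$. So the cokernel is $\Ext^1_{\ol\Gamma}(\rho,\rho')$.
\end{proof}

\subsection{Subrepresentations and simple types}

\begin{lemma}\label{lem:sub}
Let $\beta=\gamma+\delta$ with $\gamma,\delta$ nonzero types. The set $F_\gamma\subseteq R_\beta$ of representations having a subrepresentation of type $\gamma$ is closed. If $\chi(\gamma,\delta)<0$, then $F_\gamma\neq R_\beta$.
\end{lemma}

\begin{proof}
The pairs consisting of a point of $R_\beta$ and an invariant subspace of dimension $|\gamma|$ form a variety projective over $R_\beta$. The type of the subspace is locally constant on this variety, because the characteristic polynomials of the $x_v$ on it take finitely many values. Hence $F_\gamma$ is closed.

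Fix diagonalizable matrices $X_v$ with eigenvalue multiplicities $\beta_v$. The tuples $(U_v)$ of $X_v$-invariant subspaces with multiplicities $\gamma_v$ form a product of Grassmannians of dimension $\sum_{v,\zeta}\gamma_v(\zeta)\delta_v(\zeta)$. An element of $H(X)$ consists of arbitrary linear maps from the $\xi$-eigenspace of $X_{s(e)}^{m_e}$ to that of $X_{t(e)}^{n_e}$, one for each pair $(e,\xi)$. For fixed $(U_v)$, the conditions $G_eU_{s(e)}\subseteq U_{t(e)}$ therefore define a subspace of codimension $\sum_{e,\xi}\gamma_e(\xi)\delta_e(\xi)$.

The variety of compatible pairs $(G,(U_v))$ thus has dimension $\dim H(X)+\chi(\gamma,\delta)$. If $\chi(\gamma,\delta)<0$, some $G\in H(X)^\circ$ is compatible with no tuple $(U_v)$. Then $\pi(X,G)\notin F_\gamma$.
\end{proof}

\begin{proposition}\label{prop:simple}
A nonzero type $\beta$ is simple if and only if $R_\beta$ contains an irreducible representation. In that case the irreducible representations form a dense open subset of $R_\beta$.
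\end{proposition}

\begin{proof}
The reducible representations form the union of the finitely many closed sets $F_\gamma$. If $\beta$ is simple, these are proper subsets of the irreducible variety $R_\beta$, so their complement is dense and open.

For the converse, put $k(\beta)=\dim R_\beta/\!/GL_{|\beta|}$. Suppose that $R_\beta$ contains an irreducible representation. Then a general fiber of the quotient map is an orbit of dimension $|\beta|^2-1$, and \eqref{eq:dimtype} gives
\begin{equation}\label{eq:k}
k(\beta)=1-\chi(\beta,\beta).
\end{equation}
Also, direct sum induces a morphism of quotients with finite fibers, so $k(\gamma+\delta)\geq k(\gamma)+k(\delta)$ for all nonzero types $\gamma,\delta$.

We show by induction on size that $k(\beta)\geq1-\chi(\beta,\beta)$ for every nonzero type, with strict inequality if $\beta$ is not simple. The simple case is \eqref{eq:k}. Otherwise write $\beta=\gamma+\delta$ with $\gamma,\delta$ nonzero and $\chi(\gamma,\delta)\geq0$. Then
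\[
k(\beta)\geq2-\chi(\gamma,\gamma)-\chi(\delta,\delta)=2-\chi(\beta,\beta)+2\chi(\gamma,\delta)>1-\chi(\beta,\beta).
\]
Comparing with \eqref{eq:k}, a type that is not simple has no irreducible representation.
\end{proof}

The symmetry of $\chi$ also gives the following dichotomy.

\begin{lemma}\label{lem:endo}
If a nonzero type $\beta$ is not simple, then a general point of $R_\beta$ has a non-scalar endomorphism.
\end{lemma}

\begin{proof}
Flag varieties are projective, so composition length is upper semicontinuous. The representations of minimal length $l$ therefore form a dense open subset of $R_\beta$, and $l\geq2$ by Proposition \ref{prop:simple}. Let $\rho$ be one of them, with composition factors $S_1,\dots,S_l$ of types $\gamma_1,\dots,\gamma_l$.

Suppose that $S_i\not\simeq S_j$ and $\Ext^1_{\ol\Gamma}(S_i,S_j)\neq0$. By Lemma \ref{lem:euler}, $\chi(\gamma_i,\gamma_j)=\chi(\gamma_j,\gamma_i)<0$. So $F_{\gamma_i}$ and $F_{\gamma_j}$ are proper subsets of $R_{\gamma_i+\gamma_j}$, by Lemma \ref{lem:sub}. Every other $F_\gamma$ is proper because it omits $S_i\oplus S_j$. Hence there is an irreducible representation of type $\gamma_i+\gamma_j$. Adding the other $l-2$ composition factors gives a point of $R_\beta$ of length $l-1$, a contradiction.

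Thus non-isomorphic composition factors of $\rho$ have no extensions. It follows that $\rho$ is a direct sum of representations, each having a single isomorphism class of composition factors. If there are at least two summands, a projection is a non-scalar endomorphism. Otherwise $S_1$ is both a quotient and a subrepresentation of $\rho$, and the composite $\rho\to S_1\to\rho$ is nonzero and not invertible.
\end{proof}

\subsection{Candidates for the components}
Let $\bb=(\beta_1,\dots,\beta_r)$ be a tuple of nonzero types, of sizes $d_1,\dots,d_r$ with sum $d$. By definition, $Z(\bb)$ is the closure of the image of
\begin{equation}\label{eq:Phi}
\Phi\colon GL_d\times\prod_{i=1}^r(\kk^\times\times R_{\beta_i})\to R_d,\qquad\big(A,(c_i,\rho_i)\big)\mapsto A\Big(\bigoplus_ic_i\otimes\rho_i\Big)A^{-1}.
\end{equation}
In particular it is irreducible. The element $z$ acts on the $i$th summand by $c_i^N$. For fixed $d$ there are only finitely many tuples $\bb$.

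\begin{lemma}\label{lem:dimZ}
If the $c_i^N$ are distinct, the fiber of $\Phi$ through $(A,(c_i,\rho_i))$ is pure of dimension $\sum_id_i^2$. Consequently
\[
\dim Z(\bb)=d^2+\sum_i\big(1-\chi(\beta_i,\beta_i)\big).
\]
\end{lemma}

\begin{proof}
A point of the fiber is specified by a size-preserving matching of the summands with the eigenspaces of $z$, an $N$th root of each eigenvalue, and a basis of each eigenspace. The first two choices range over finite sets, and the last contributes $\sum_id_i^2$. The formula now follows from \eqref{eq:dimtype}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Overview}
There are three steps in the proof of Theorem \ref{thm:main}. First we deform the Jordan blocks of all vertex generators simultaneously, keeping $\dim H(X)$ constant. This shows that the sets $Z(\bb)$ cover $R_d$. Next we use endomorphisms to remove every tuple containing a type that is not simple. Finally we show that none of the remaining sets contains another. The last subsection specializes to torus knots.

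\subsection{Deforming the Jordan blocks}

\begin{proposition}\label{prop:cover}
The representations in which $z$ acts diagonalizably are dense in $R_d$. Hence $R_d$ is the union of the sets $Z(\bb)$, where $\bb$ runs over all tuples of nonzero types of total size $d$.
\end{proposition}

\begin{proof}
Let $\rho=(X,G)\in R_d$, and choose a Jordan basis for each $X_v$. For $u=(u_1,\dots,u_d)\in(\kk^\times)^d$, define $X_v(u)$ in this basis by replacing each Jordan block of size $l$ and eigenvalue $\lambda$ with
\[
\begin{pmatrix}
\lambda u_1^{w_v}&1&&\\
&\lambda u_2^{w_v}&\ddots&\\
&&\ddots&1\\
&&&\lambda u_l^{w_v}
\end{pmatrix}.
\]
The same parameters are used in all blocks and at all vertices. At $\mathbf1=(1,\dots,1)$ we recover $X$.

Since the $w_v$ and $w_e$ are nonzero, there is a dense open subset $B'\subseteq(\kk^\times)^d$ on which the following hold.
\begin{enumerate}
\item For each vertex $v$, the scalars $\lambda u_i^{w_v}$ are pairwise distinct, where $\lambda$ runs over the distinct eigenvalues of $X_v$ and $1\leq i\leq d$.
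\item For each edge $e$, the scalars $\xi u_i^{w_e}$ are pairwise distinct, where $\xi$ runs over the distinct eigenvalues of $X_{s(e)}^{m_e}$ and $1\leq i\leq d$.
\end{enumerate}

Let $u\in B'$. Then $X_v(u)$ is diagonalizable, and its eigenvalue $\lambda u_i^{w_v}$ has multiplicity $\nu_i(X_v,\lambda)$. Using $m_ew_{s(e)}=w_e$ and \eqref{eq:power}, we find that $X_{s(e)}(u)^{m_e}$ has the eigenvalue $\xi u_i^{w_e}$ with multiplicity $\nu_i(X_{s(e)}^{m_e},\xi)$. Since $n_ew_{t(e)}=w_e$ as well, $X_{t(e)}(u)^{n_e}$ has the same eigenvalue with multiplicity $\nu_i(X_{t(e)}^{n_e},\xi)$. These multiplicities agree, because $G_e$ conjugates $X_{s(e)}^{m_e}$ to $X_{t(e)}^{n_e}$. By \eqref{eq:centralizer},
\[
\dim H(X(u))=\sum_e\sum_{\xi,i}\nu_i\big(X_{s(e)}^{m_e},\xi\big)^2=\sum_e\kappa\big(X_{s(e)}^{m_e}\big)=\dim H(X).
\]

Thus the open set $B$ on which $\dim H(X(u))$ is minimal contains both $B'$ and $\mathbf1$. By Lemma \ref{lem:bundle}, the point $(\mathbf1,G)\in W_B$ lies in the closure of the part over $B'$. Applying the morphism $(u,G')\mapsto\pi(X(u),G')$, we see that $\rho$ is a limit of representations in which every $x_v$, and hence $z$, acts diagonalizably.

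A representation with $z$ diagonalizable is the direct sum of the eigenspaces of $z$. Each eigenspace is a twist of a representation of $\ol\Gamma$, so the representation lies in some $Z(\bb)$. The union of the finitely many $Z(\bb)$ is closed, and therefore equals $R_d$.
\end{proof}

\subsection{Reduction to simple types}

\begin{proposition}\label{prop:refine}
If a nonzero type $\beta$ is not simple, then $Z(\beta)\subseteq Z(\gamma_1,\dots,\gamma_l)$ for some nonzero types $\gamma_1,\dots,\gamma_l$ with $l\geq2$. Consequently, $R_d$ is the union of those $Z(\bb)$ for which all entries of $\bb$ are simple.
\end{proposition}

\begin{proof}
Let $Z'\subseteq R_{|\beta|}$ be the union of all $Z(\gamma_1,\dots,\gamma_l)$ with $l\geq2$. It is closed. On a set $Z(\gamma)$ with a single entry, $z$ acts by a scalar. So Proposition \ref{prop:cover} shows that $Z'$ contains every representation in which $z$ is not scalar.

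Let $\rho\in R_\beta$ be general, so that $\dim\End(\rho)\geq2$ by Lemma \ref{lem:endo}. For $A\in\Aut(\rho)$, the formula
\[
\rho_A(g)=A^{w(g)}\rho(g)
\]
defines a representation of $\Gamma$ with $\rho_A(z)=A^N$. The group $\Aut(\rho)$ is a nonempty open subset of the vector space $\End(\rho)$. Its $N$th power map has invertible differential at the identity, so it is dominant. Hence $A^N$ is not scalar for general $A$, and $\rho_A\in Z'$ for such $A$. Since $Z'$ is closed, $\rho_A\in Z'$ for all $A$.

Taking $A$ scalar gives $c\otimes\rho\in Z'$ for every $c\in\kk^\times$. As $\rho$ was general, $Z(\beta)\subseteq Z'$. The first statement follows because $Z(\beta)$ is irreducible.

By continuity of direct sum, we obtain
\[
Z(\beta,\beta_2,\dots,\beta_r)\subseteq Z(\gamma_1,\dots,\gamma_l,\beta_2,\dots,\beta_r).
\]
Each such replacement increases the number of entries, which is at most $d$. After finitely many replacements all entries are simple.
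\end{proof}

\subsection{Classification of the components}
Call a representation \emph{separated} if it is a direct sum of irreducible representations on which $z$ acts by pairwise distinct scalars. Each summand has the form $c\otimes\rho$ with $\rho\in R_\beta$. The type $\beta$ is simple by Proposition \ref{prop:simple}, and its twist class is determined by the summand. We call the multiset of these classes the \emph{profile} of the representation. If all entries of $\bb$ are simple, a general point of $Z(\bb)$ is separated with profile $\bb$.

\begin{lemma}\label{lem:profile}
If a separated representation $\rho$ lies in $Z(\beta_1,\dots,\beta_r)$, then its profile is the multiset of twist classes of $\beta_1,\dots,\beta_r$.
\end{lemma}

\begin{proof}
Let $\rho$ have $l$ summands, so that $\dim\End(\rho)=l$. Every point in the image of $\Phi$ has at least $r$ linearly independent endomorphisms. Upper semicontinuity gives $l\geq r$.

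Let $P$ be the variety of $Y_0$-tuples of monic polynomials of degree $d$ with nonzero constant term. Consider the morphism
\[
\psi\colon(\kk^\times)^r\to P,\qquad c\mapsto\Big(\prod_{i,\zeta}\big(u-\zeta c_i^{w_v}\big)^{(\beta_i)_v(\zeta)}\Big)_{v\in Y_0}.
\]
Each $c_i^{\pm1}$ is integral over the coordinate ring of $P$. So $\psi$ is finite and has closed image. This image contains the tuple of characteristic polynomials of the $x_v$ for every point in the image of $\Phi$, hence for every point of its closure. In particular the tuple for $\rho$ equals $\psi(c)$ for some $c$.

The eigenvalues of $\rho(z)$ are then $c_1^N,\dots,c_r^N$. There are $l\geq r$ distinct ones, so $l=r$ and the $c_i^N$ are distinct. The eigenvalues of $x_v$ on the $c_i^N$-eigenspace of $z$ are the roots $\lambda$ of its characteristic polynomial with $\lambda^{N/w_v}=c_i^N$. These are the $\zeta c_i^{w_v}$, with multiplicities $(\beta_i)_v(\zeta)$. Thus this eigenspace is the twist by $c_i$ of a representation of type $\beta_i$.
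\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $Z(\bb)$ with simple entries are closed and irreducible, and they cover $R_d$ by Proposition \ref{prop:refine}. By Lemma \ref{lem:profile}, one of them contains another only if the two multisets of twist classes agree. Together with Lemma \ref{lem:dimZ}, this proves (1).

We have seen that a general point $\rho=\bigoplus_ic_i\otimes\rho_i$ of $Z(\bb)$ is separated. Distinct summands have no extensions over $\Gamma$, because the central element $z$ acts on them by distinct scalars. On a self-extension of $\rho_i$, the operator $z-1$ induces an endomorphism of $\rho_i$. This defines a linear map
\[
\Ext^1_\Gamma(\rho_i,\rho_i)\to\End(\rho_i)=\kk
\]
with kernel $\Ext^1_{\ol\Gamma}(\rho_i,\rho_i)$. By Lemma \ref{lem:euler}, the kernel has dimension $1-\chi(\beta_i,\beta_i)$. Twisting does not change self-extensions. So \eqref{eq:tangent} bounds the dimension of the tangent space at $\rho$ by
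\[
d^2-r+\sum_i\big(2-\chi(\beta_i,\beta_i)\big)=\dim Z(\bb).
\]
Hence $\rho$ is a smooth point, which proves (2).

The images of the components in $R_d/\!/GL_d$ are closed and irreducible, and they cover it. A representation with the same composition factors as a separated $\rho$ splits along the eigenvalues of $z$, so it is isomorphic to $\rho$. The fiber through $\rho$ is therefore its orbit, of dimension $d^2-r$. This gives the dimension in (3). By Lemma \ref{lem:profile} the orbit meets only one component, so there are no containments among the images.
\end{proof}

\subsection{Torus knots}
For $\Gamma_{p,q}$ the graph is a single edge. We have $w(x)=q$, $w(y)=p$ and $N=pq$, and $w$ identifies the abelianization of $\Gamma$ with $\ZZ$.

\begin{proof}[Proof of Theorem \ref{thm:knots}]
(1) For $\gamma=(a';b')$ and $\delta=(a'';b'')$, the definition of $\chi$ reads
\[
\chi(\gamma,\delta)=\sum_ia'_ia''_i+\sum_jb'_jb''_j-|\gamma||\delta|.
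\]
Types of size one are simple. Let $\beta=(a;b)$ have size $n\geq2$, and put $M_a=\max a$ and $M_b=\max b$.

If $\gamma$ has size one and is supported at maximal entries of $a$ and $b$, then
\[
\chi(\gamma,\beta-\gamma)=M_a+M_b-n-1.
\]
So simplicity forces $M_a+M_b\leq n$. In the exceptional case $\gamma=(2/n)\beta$ is a type with $\chi(\gamma,\beta-\gamma)=0$, so $\beta$ is not simple.

Conversely, suppose $M_a+M_b\leq n$, and let $\beta=\gamma+\delta$ with $\gamma,\delta$ nonzero. Apply Jensen's inequality to the strictly concave function $u(1-u)$, with weights $a_i/n$. This gives the second inequality in
\[
\sum_ia'_ia''_i\leq M_a\sum_{a_i>0}\frac{a'_ia''_i}{a_i}\leq M_a\frac{|\gamma||\delta|}{n}.
\]
Adding the corresponding estimate for $b$, we get
\[
\chi(\gamma,\delta)\leq(M_a+M_b-n)\frac{|\gamma||\delta|}{n}\leq0.
\]
Suppose equality holds throughout. Then $M_a+M_b=n$, and $\gamma$ is proportional to $\beta$. Moreover, all nonzero entries of $a$ equal $M_a$, and all nonzero entries of $b$ equal $M_b$. So $M_a$ and $M_b$ are divisors of $n$ with sum $n$, and both equal $n/2$. Since $\gamma$ is integral and a proper fraction of $\beta$, we have $n\geq4$. This is the exceptional case.

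(2) Define $D\colon R_d\to\kk^\times$ by $\det\rho(g)=D(\rho)^{w(g)}$, and put $R_d^1=D^{-1}(1)=\Hom(\Gamma,SL_d)$. We have $D(c\otimes\rho)=c^dD(\rho)$. The twisting map $\kk^\times\times R_d^1\to R_d$ is thus the base change along $D$ of the \'etale map $c\mapsto c^d$, so it is open. Separated representations are dense in $R_d$ and stable under twisting. It follows that they are dense in $R^1_d$.

Fix a profile $\bb=(\beta_1,\dots,\beta_r)$, representing equal twist classes by equal types. Put $d_i=|\beta_i|$ and $k=\gcd(d_1,\dots,d_r)$. On the irreducible variety $R_{\beta_i}$ the function $D$ takes values in $\mu_N$, so it is a constant $D_i$. The stabilizer $\mu_{s_i}$ of $\beta_i$ preserves this constant, so $s_i$ divides $d_i$.

A point in the source of \eqref{eq:Phi} maps to $R_d^1$ exactly when $\prod_ic_i^{d_i}D_i=1$. This equation defines the disjoint union of the $k$ sets
\[
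T_\eta=\Big\{c\in(\kk^\times)^r\ \Big|\ \prod_ic_i^{d_i/k}=\eta\Big\},\qquad\eta^k=\prod_iD_i^{-1}.
\]
The vector $(d_i/k)$ is primitive, so each $T_\eta$ is a coset of a subtorus of codimension one. Its entries are positive, so no function $c_i/c_j$ with $i\neq j$ is constant on $T_\eta$. Hence the $c_i^N$ are distinct for general $c\in T_\eta$.

Let $U_\eta$ be the image under $\Phi$ of the points with $c\in T_\eta$, with the $c_i^N$ distinct, and with all $\rho_i$ irreducible. It is irreducible and constructible. By the description of the fibers in Lemma \ref{lem:dimZ}, it has dimension $\dim Z(\bb)-1$. The sets $U_\eta$ cover the separated points of $R_d^1$ with profile $\bb$.

If two such points in the source of $\Phi$ have the same image, their tuples $(c_i)$ differ by a permutation of indices with equal types and by multiplication by some $(\omega_i)\in\prod_i\mu_{s_i}$. Conversely, multiplying $c_i$ by $\omega_i\in\mu_{s_i}$ can be compensated by twisting $\rho_i$ inside $R_{\beta_i}$. Therefore $U_\eta=U_{\eta'}$ if $\eta'/\eta$ lies in
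\[
K=\Big\{\prod_i\omega_i^{d_i/k}\ \Big|\ \omega_i\in\mu_{s_i}\Big\}\subseteq\mu_k,
\]
and the two sets are disjoint otherwise.

Disjoint irreducible constructible sets of equal dimension have incomparable closures. Closures belonging to different profiles are incomparable by Lemma \ref{lem:profile}. So the distinct sets $\ol{U_\eta}$, over all profiles, are the irreducible components of $R_d^1$. Each lies in a unique component of $R_d$, and $Z(\bb)$ contains $[\mu_k:K]$ of them.

Finally, identify the roots of unity with $\mathbb Q/\ZZ$. Then $K$ is generated by the elements $(d_i/s_i)/k$. Its index in $\mu_k$ is $\gcd(k,d_1/s_1,\dots,d_r/s_r)$, which equals $\gcd(d_1/s_1,\dots,d_r/s_r)$.
\end{proof}

\begin{example}
A twist class with stabilizer of order $s$ contains $pq/s$ types. So the number of components of $\Hom(\Gamma_{p,q},SL_d)$ that contain irreducible representations is $d/(pq)$ times the number of simple types of size $d$. For $d=2$ this is $(p-1)(q-1)/2$. For $d=3$ it is
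\[
\frac{(p-1)(p-2)(q-1)(q-2)}{12}+\frac{(p-1)(q-1)(p+q-4)}{2}.
\]
These are the counts of \cite{Mu,MP}.
\end{example}

\begin{example}
If $\sigma_n$ is the number of twist classes of simple types of size $n$, the number of irreducible components of $R_d$ is the coefficient of $u^d$ in $\prod_{n\geq1}(1-u^n)^{-\sigma_n}$.

For $B_3=\Gamma_{2,3}$, the inequality in Theorem \ref{thm:knots} becomes $\max b\leq\min a$. There is one class in each size up to $5$. In size $6$ there are four, represented by
\[
(4,2;\,2,2,2),\quad(3,3;\,2,2,2),\quad(3,3;\,3,2,1),\quad(3,3;\,3,1,2).
\]
The first values are as follows.
\[
\begin{array}{l|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
\sigma_d&1&1&1&1&1&4&2&5\\
\text{components of }\Hom(B_3,GL_d)&1&2&3&5&7&14&19&33
\end{array}
\]
\end{example}

\section{Future directions}

Theorem \ref{thm:main} and Proposition \ref{prop:nonuni} leave open the labeled graphs whose moduli form the group $\{\pm1\}$. For these graphs, continuously varying eigenvalues can occur alongside Jordan blocks that do not deform.

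\begin{example}\label{ex:sign}
Let $\kk$ have characteristic zero, let $d=3$, and let
\[
\Gamma=\langle x,g_1,g_2\mid g_1xg_1^{-1}=g_2xg_2^{-1}=x^{-1}\rangle .
\]
By Lemma \ref{lem:strata}, the stratum of an admissible class $C$ has dimension $9+\kappa(C)$. The admissible classes having an eigenvalue other than $\pm1$ are those of $\operatorname{diag}(u,u^{-1},\pm1)$ with $u\neq\pm1$. Their strata together have dimension $13$.

The unipotent class with blocks of sizes $2$ and $1$ has a stratum of dimension $14$, so it is not in the closure of this family. By the semicontinuity argument in Proposition \ref{prop:nonuni}, it is not in the closure of any of the finitely many other strata either. Its closure is therefore an irreducible component. At a general point of this component the normal subgroup $\langle x\rangle$ does not act semisimply, so by Clifford's theorem that point is not semisimple.
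\end{example}

\begin{problem}
Classify the irreducible components of $R_d$ when the moduli of $Y$ form the group $\{\pm1\}$.
\end{problem}

The proof of Proposition \ref{prop:cover} uses a special feature of $GL_d$: every element is a limit of semisimple elements whose centralizers have the same dimension as its own. Other reductive groups have rigid unipotent classes, for which this fails.

\begin{problem}
Determine the irreducible components of $\Hom(\Gamma_{p,q},G)$ for every connected reductive group $G$. For which $G$ are the completely reducible representations dense?
\end{problem}

\begin{thebibliography}{DHKM}

\bibitem[AL]{AL} J.~Adriaenssens and L.~Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra \textbf{31} (2003).

\bibitem[Ar]{Ar} M.~Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra \textbf{11} (1969).

\bibitem[BG]{BG} V.~V.~Benyash-Krivets and I.~O.~Govorushko, \emph{Representation and character varieties of the Baumslag--Solitar groups}, Proc. Steklov Inst. Math. \textbf{292} (2016).

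\bibitem[Bo]{Bo} G.~Bobi\'nski, \emph{Algebras with irreducible module varieties III: Birkhoff varieties}, arXiv:1810.12391.

\bibitem[BK]{BK} W.~Borho and H.~Kraft, \emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen}, Comment. Math. Helv. \textbf{54} (1979).

\bibitem[DHKM]{DHKM} J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Moduli of Langlands parameters}, arXiv preprint (2020).

\bibitem[FL]{FL} C.~Florentino and S.~Lawton, \emph{Character varieties of generalized torus knot groups}, arXiv preprint (2024).

\bibitem[GM]{GM} \'A.~Gonz\'alez-Prieto and V.~Mu\~noz, \emph{Motive of the $SL_4$-character variety of torus knots}, J. Algebra \textbf{610} (2022).

\bibitem[KL]{KL} R.~Kinser and D.~Lara, \emph{On algebras of finite general representation type}, arXiv preprint (2022).

\bibitem[LB]{LB} L.~Le Bruyn, \emph{Qurves and quivers}, J. Algebra \textbf{290} (2005).

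\bibitem[LM]{LM} A.~Lubotzky and A.~R.~Magid, \emph{Varieties of representations of finitely generated groups}, Mem. Amer. Math. Soc. \textbf{58} (1985), no.~336.

\bibitem[MT]{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955).

\bibitem[Mu]{Mu} V.~Mu\~noz, \emph{The $SL(2,\mathbb C)$-character varieties of torus knots}, Rev. Mat. Complut. \textbf{22} (2009).

\bibitem[MP]{MP} V.~Mu\~noz and J.~Porti, \emph{Geometry of the $SL(3,\mathbb C)$-character variety of torus knots}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem[Sc]{Sc} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) \textbf{65} (1992).

\bibitem[We]{We} B.~Westbury, \emph{On the character varieties of the modular group}, preprint, University of Nottingham (1995).

\end{thebibliography}
\end{document}
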